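\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Cat}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\GH}{\mathcal H}
\newcommand{\GK}{\mathcal K}
\newcommand{\GL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\DX}{\mathfrak X}
\newcommand{\A}{\mathfrak A}
\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\Rings}{\mathfrak{Rings}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\hE}{\widehat E}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
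\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Steinberg algebras and limits]{Steinberg algebras and bicategorical limits\\beyond the Ore conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Steinberg algebra pseudofunctor preserves all limits over a small category if and only if any two arrows with the same range have a common right multiple. The diagrams need not be proper. For these shapes, the covariance ring of a proper diagram of ample groupoid correspondences is the Steinberg algebra of its groupoid model, and we determine which other diagrams have a covariance ring or a limit. For every other shape, there is a proper diagram whose covariance ring is not Morita equivalent to any Steinberg algebra. For proper diagrams of all shapes, we identify the Steinberg algebra of the groupoid model with an explicit quotient of the covariance ring.
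\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Leavitt path algebras, Kumjian--Pask algebras and the algebras of self-similar groups each have two descriptions, one by generators and relations and one as the Steinberg algebra of an ample groupoid. Meyer, Rodatz and Yusof~\cite{MRY} explain this by a theorem about limits. A diagram~$\DX$ of ample groupoid correspondences over a monoid~$P$ has a groupoid model~$\GH$. The Steinberg algebra pseudofunctor~$\A$ turns~$\DX$ into a diagram $\A*\DX$ of rings and bimodules. Their main result, \cite[Theorem~7.22]{MRY}, identifies the covariance ring~$\OO$ of $\A*\DX$ with $A_R(\GH)$, so that $\A$ preserves the limit of~$\DX$. It assumes that $\DX$ is proper and that $P$ satisfies both Ore conditions:
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item $pP\cap qP\neq\emptyset$ for all $p,q\in P$;
\item if $pq_1=pq_2$, then $q_1t=q_2t$ for some $t\in P$.
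\end{enumerate}
For diagrams that are not proper, the existence of a limit is left open in \cite[Section~4.3]{MRY}.

We show that the preservation of limits is equivalent to~(O1) alone. We allow any small category as the shape and call it \emph{left reversible} if it satisfies the analogue of~(O1). For such a shape, $\OO\cong A_R(\GH)$ for all proper diagrams. An arbitrary diagram~$\DX$ of this shape has a limit if and only if $\A*\DX$ has one, and then $\A$ preserves the limit. These statements fail for every shape that is not left reversible. Even a different choice of groupoid cannot repair this, because some covariance ring is then not Morita equivalent to any Steinberg algebra. Theorem~\ref{thm:main} collects these results.

In Section~\ref{sec:models}, we describe the groupoid model through characters on the idempotents of an inverse semigroup. Groupoid models were introduced by Meyer~\cite{Meyer}. Ko and Meyer~\cite{KM} proved that they exist, and that they are locally compact for proper diagrams. We need an explicit version of their results in the ample case, for which we adapt constructions of Paterson~\cite{Paterson} and Exel~\cite{Exel}.

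Section~\ref{sec:modules} describes cones over $\A*\DX$ as modules with a family of operators. We call such a module tame if the range idempotents of all words in these operators commute. This notion comes from the work of Ara, Exel and Katsura on $(m,n)$-dynamical systems and separated graphs \cite{AEK,AE}. We prove that tameness is automatic for left reversible shapes. The proof needs neither a group completion nor the filtered colimits used in \cite{Albandik,AM,MRY}.

In Section~\ref{sec:steinberg}, we turn tame modules into modules over Steinberg algebras, using Steinberg's method of passing to stalks~\cite{Sheaves}. For a proper diagram of any shape, it follows that $A_R(\GH)$ is the quotient of~$\OO$ by the commutators of range idempotents. The closest earlier results of this kind concern separated graphs, see \cite{AE} and \cite[Theorem~6.20]{ABD}. The link between groupoid models and $(m,n)$-dynamical systems was found in \cite[Section~4.4]{Meyer}. We also compute the covariance ring of an arbitrary diagram of left reversible shape, whenever it exists.

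Section~\ref{sec:limits} treats limits. Meyer~\cite{Meyer} shows that the groupoid model is a limit among all \'etale groupoids, but it need not be ample. We prove that a limit among ample groupoids exists exactly when the object space of~$\GH$ is locally compact in its compactly generated topology. The same condition is necessary for $\A*\DX$ to have a limit, and it is sufficient for left reversible shapes.

Section~\ref{sec:necessity} builds counterexamples over every other shape and completes the proof of the main theorem. Counterexamples over particular shapes were known, see \cite[Example~3.7]{AMcolim} and \cite[Section~4.4]{Meyer}. Finally, Section~\ref{sec:examples} gives examples. They show, in particular, that no algorithm decides whether $\OO\to A_R(\GH)$ is an isomorphism for a given finite diagram.

We keep the notions of covariance ring and groupoid model from \cite{MRY,Meyer} throughout. They do not produce the Leavitt path algebras of irregular graphs. Modified groupoid models, such as those in~\cite{LC}, are not considered here.

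\section{Diagrams of ample correspondences and groupoid models}
\label{sec:models}

In this section, we fix our notation and construct the groupoid model of an arbitrary diagram. Let $R\neq0$ be a unital ring. The generators of an $R$-algebra are understood to commute with~$R$.

\subsection{Ample correspondences and diagrams}

We use the bicategories of \cite[Sections 2--3]{MRY}. The objects of $\Rings$ are rings with local units, its arrows $B\leftarrow D$ are the smooth (that is, nondegenerate) $B,D$-bimodules, and its $2$-arrows are bimodule maps. The objects of $\Gr$ are the ample groupoids, that is, \'etale groupoids with a locally compact, Hausdorff, totally disconnected object space. The arrow space need not be Hausdorff. An arrow $\X\colon\G'\leftarrow\G$ is a \emph{correspondence}: a space with commuting actions of $\G'$ on the left and $\G$ on the right, such that the right action is free and proper and its anchor map~$s$ is a local homeomorphism. The $2$-arrows are all continuous equivariant maps.

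The orbit space $\X/\G$ is locally compact and Hausdorff, and the projection $\Pi\colon\X\to\X/\G$ is a local homeomorphism (see~\cite{AKM}). The left anchor map~$r$ induces a map~$r_*$ on $\X/\G$. The correspondence is \emph{proper} if $r_*$ is proper, and \emph{tight} if $r_*$ is a homeomorphism. If $\Pi(\xi)=\Pi(\eta)$, then $\br{\xi}{\eta}\in\G$ is defined by $\xi\br{\xi}{\eta}=\eta$. A \emph{slice} is an open subset on which $s$ and $\Pi$ are injective. The compact slices form a base. Products $UV$ and brackets $\br UV$ of compact slices, formed elementwise, are compact slices. The Steinberg module $A_R(\X)$ is spanned by the characteristic functions~$1_U$ of compact slices. It is part of a pseudofunctor $\A\colon\Gr\to\Rings$ whose multiplication maps are $1_U\otimes1_V\mapsto1_{UV}$, see \cite[Theorem~3.22]{MRY} and \cite[Proposition~2.9]{Miller}.

Let $\Cat$ be a small category. A \emph{diagram} $\DX$ of shape~$\Cat$ is a normal pseudofunctor $\Cat\to\Gr$. It consists of ample groupoids $\G_x=\X_{1_x}$, correspondences $\X_g\colon\G_x\leftarrow\G_y$ for $g\colon x\leftarrow y$, and an associative multiplication that extends the groupoid actions and induces isomorphisms $\X_g\circ\X_h\cong\X_{gh}$. It is proper or tight if all $\X_g$ are so. Let $Q_g=\X_g/\G_y$. Let $\B_g$ be the set of compact slices of~$\X_g$ and let $\B^0_x\subseteq\B_{1_x}$ be the set of compact open subsets of~$\G_x^0$. We write $\B$ and $\B^0$ for the disjoint unions of these sets, with all empty slices identified. If $U\in\B_g$, $V\in\B_h$ and $gh$ is undefined, we put $UV=\emptyset$.

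\begin{definition}
The category $\Cat$ is \emph{left reversible} if $g\Cat\cap h\Cat\neq\emptyset$ for all arrows $g,h$ with the same range.
\end{definition}

\subsection{The groupoid model}

An \emph{action} of $\DX$ on a space~$Y$ consists of a partition $Y=\bigsqcup_x Y_x$ into open subsets, continuous maps $r\colon Y_x\to\G_x^0$, and maps $\X_g\times_{s,r}Y_y\to Y_x$ that satisfy $r(\xi\omega)=r(\xi)$ and $\xi(\eta\omega)=(\xi\eta)\omega$ and induce homeomorphisms $\X_g\circ Y_y\cong Y_x$. A \emph{groupoid model} is an \'etale groupoid whose actions on any space are in natural bijection with the actions of~$\DX$. It is unique up to isomorphism (see \cite[Section~4]{Meyer}).

Let $S$ be the inverse semigroup with zero with generators $t_U$ for $U\in\B$ and relations
\[
t_\emptyset=0,\qquad t_Ut_V=t_{UV}\quad(U,V\in\B),\qquad t_U^*t_V=t_{\br UV}\quad(U,V\in\B_g).
\]
This is a variant of the inverse semigroup in \cite[Section~5]{Meyer}. Let $E$ be its set of idempotents. Then $t_K\in E$ for $K\in\B^0$, and $t_U^*t_U=t_{s(U)}$. Looking at the first letter of a word shows that each $e\in E$ satisfies $e\le t_K$ for some $K\in\B^0$.

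Actions of $S$ on a space~$Y$ are by homeomorphisms between open subsets, with $0$ acting by the empty map. We write $Y[e]$ for the domain of $e\in E$. A continuous map $f\colon Y\to Y'$ is \emph{equivariant} if $f^{-1}(Y'[e])=Y[e]$ for all~$e$ and $f(t\omega)=tf(\omega)$ whenever $t\omega$ is defined. The next lemma adapts \cite[Lemmas 5.3--5.4]{Meyer}.

\begin{lemma}
\label{lem:actions}
An action of $\DX$ on $Y$ is the same as an action of $S$ on $Y$ such that
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $Y=\bigcup_{K\in\B^0}Y[t_K]$;
\item $Y[t_{K\cup K'}]\subseteq Y[t_K]\cup Y[t_{K'}]$ for $K,K'\in\B^0_x$;
\item $Y[t_K]\subseteq\bigcup_{U\in\B_g}Y[t_Ut_U^*]$ for $K\in\B^0_x$ and $g\colon x\leftarrow y$.
\end{enumerate}
Both kinds of action have the same equivariant maps, and all $Y[e]$ are clopen.
\end{lemma}

\begin{proof}
Given an action of~$\DX$, define a continuous map $\pi_g\colon Y_x\to Q_g$ by $\pi_g(\xi\omega)=\Pi(\xi)$. For $U\in\B_g$, let $t_U\omega=u\omega$, where $u\in U$ and $s(u)=r(\omega)$. This is a homeomorphism from $r^{-1}(s(U))$ onto $\pi_g^{-1}(\Pi(U))$. The relations of~$S$ and (A1)--(A3) follow from the definition of an action. Both sets above are clopen because $\G_y^0$ and $Q_g$ are Hausdorff. Partial homeomorphisms with clopen domain and image are closed under products and inverses, so all $Y[e]$ are clopen. An $\DX$-equivariant map commutes with $r$ and~$\pi_g$. Hence it intertwines all $t_U$ and $t_U^*$, including their domains, and so it is $S$-equivariant. The converse is clear.

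Now let $S$ act on $Y$ with (A1)--(A3). For $\omega\in Y$, the sets $K$ with $\omega\in Y[t_K]$ form a prime filter in a single~$\B^0_x$. So they are the compact open neighbourhoods of a point $r(\omega)\in\G_x^0$. The map $r$ is continuous because $r^{-1}(K)=Y[t_K]$. If $\xi\in U\in\B_g$ and $s(\xi)=r(\omega)$, put $\xi\omega=t_U\omega$. This does not depend on~$U$ because $t_{U'}=t_Ut_{s(U')}$ for $U'\subseteq U$. This multiplication is continuous, open and associative. It satisfies $r(\xi\omega)=r(\xi)$ because $t_Kt_U=t_U$ for $K\supseteq r(U)$, and it is surjective by~(A3). If $\xi\omega=\xi'\omega'$ with $\xi\in U\in\B_g$ and $\xi'\in V\in\B_g$, then $\omega=t_{\br UV}\omega'$. Since $s$ is injective on $U$ and~$V$, this means that $\br{\xi}{\xi'}$ is defined and $\omega=\br{\xi}{\xi'}\omega'$. So the map $\X_g\circ Y_y\to Y_x$ is injective as well.
\end{proof}

Let $\hE$ be the set of nonzero multiplicative maps $\chi\colon E\to\{0,1\}$ with $\chi(0)=0$, with the topology of pointwise convergence. It is locally compact, Hausdorff and totally disconnected, and the sets $\hE[e]=\{\chi:\chi(e)=1\}$ are compact and open. The semigroup $S$ acts on it by $(t\chi)(e)=\chi(t^*et)$ for $\chi\in\hE[t^*t]$, and (A1) holds. Let $\Omega\subseteq\hE$ be the largest invariant subset on which (A2) and (A3) hold. Let $\GH=S\ltimes\Omega$. Its arrows are the germs $[t,\omega]$ with $\omega\in\Omega[t^*t]$, where $[t,\omega]=[t',\omega]$ if $te=t'e$ for some $e\in E$ with $\omega\in\Omega[e]$.

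\begin{proposition}
\label{pro:model}
Every action of $\DX$ has a unique equivariant map to~$\Omega$, and $\GH$ is the groupoid model of~$\DX$. If $\DX$ is proper, then $\Omega$ is closed in~$\hE$.
\end{proposition}

\begin{proof}
The only equivariant map $Y\to\hE$ sends $\omega$ to the character that has the value~$1$ at $e$ if and only if $\omega\in Y[e]$. It is continuous because all $Y[e]$ are clopen. Its image is invariant and satisfies (A2) and~(A3), so it lies in~$\Omega$. An action of $S\ltimes\Omega$ is the same as an action of~$S$ with an equivariant map to~$\Omega$. Conditions (A1)--(A3) pull back along equivariant maps. Thus $\GH$ is a groupoid model by Lemma~\ref{lem:actions}.

If $\DX$ is proper, then $r_*^{-1}(K)\subseteq Q_g$ is covered by finitely many sets $\Pi(U_i)$. The proof of Lemma~\ref{lem:actions} shows that every action satisfies (A3) with only these~$U_i$. So we may use this finite form of (A3) to define~$\Omega$. Then each defining condition fails on an open subset of~$\hE$, and $\Omega$ is the complement of the union of all translates of these subsets.
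\end{proof}

For a Hausdorff space~$Z$, let $kZ$ be $Z$ with the compactly generated topology: a set is open in $kZ$ if it meets each compact subset of~$Z$ in a relatively open set. The spaces $Z$ and $kZ$ have the same compact subspaces. If $Z\subseteq\Omega$ is invariant, then $S$ acts on~$kZ$, and $S\ltimes kZ$ is ample if $kZ$ is locally compact. We put $\GH_k=S\ltimes k\Omega$. If $\Omega$ is locally compact or metrisable, then $\GH_k=\GH$. This covers all proper diagrams. It also covers second countable diagrams over countable categories, for which $S$ is countable.

\section{Covariant modules and covariance rings}
\label{sec:modules}

We describe the cones over $\A*\DX$ by operators and relations. Then we show that left reversibility forces certain idempotents among these operators to commute.

\subsection{Covariant modules}

The multiplication in $\DX$ makes $L=\bigoplus_gA_R(\X_g)$ a ring with $1_U1_V=1_{UV}$. It has local units that are finite sums of~$1_K$ for $K\in\B^0$. A smooth left $L$-module~$M$ is the direct sum of the subgroups $M_x=A_R(\G_x)M$. We call it \emph{covariant} if the multiplication maps
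\[
\nu_g\colon A_R(\X_g)\otimes_{A_R(\G_y)}M_y\to M_x,\qquad g\colon x\leftarrow y,
\]
are bijective. Morphisms are $L$-module maps. A cone over $\A*\DX$ with summit~$D$, as in \cite[Section~4.3]{MRY}, is a covariant module with a commuting smooth right $D$-module structure.

\begin{lemma}
\label{lem:operators}
A covariant module is the same as an $R$-module $M$ with $R$-linear operators $T_U,T_U^*$ for $U\in\B$, where $T_U$ is multiplication by~$1_U$, such that the following hold for all $g\colon x\leftarrow y$:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $\sum c_iT_{U_i}=0$ whenever $\sum c_i1_{U_i}=0$ in $A_R(\X_g)$;
\item $T_UT_V=T_{UV}$ for $U,V\in\B$; and if $U,V\in\B_g$ and $r(U)\subseteq K\in\B^0_x$, then $T_U^*T_V=T_{\br UV}$ and $T_U^*=T_{s(U)}T_U^*T_K$;
\item $M=\sum_{K\in\B^0}T_KM$;
\item $T_KM\subseteq\sum_{U\in\B_g}T_UM$ for $K\in\B^0_x$.
\end{enumerate}
Morphisms commute with all $T_U^*$. The epimorphisms of covariant modules are the surjective morphisms.
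\end{lemma}

\begin{proof}
Let $M$ be covariant and $U\in\B_g$. For $f\in A_R(\X_g)$ and $\gamma\in\G_y$, let $\lambda_U(f)(\gamma)=f(u\gamma)$ if there is $u\in U$ with $s(u)=r(\gamma)$, and $0$ otherwise. Then $\lambda_U(1_V)=1_{\br UV}$, and $\lambda_U\colon A_R(\X_g)\to A_R(\G_y)$ is a right module map. Define $T_U^*$ on $M_x$ by $T_U^*\nu_g(f\otimes m)=\lambda_U(f)m$, and let it vanish on the other summands. The conditions (M1)--(M4) follow because the elements $T_Vm$ for $V\in\B_g$ span~$M_x$.

Conversely, (M1)--(M3) make $M$ a smooth $L$-module, and (M4) makes $\nu_g$ surjective. Any compact open subset of the Hausdorff space $Q_g$ is a finite disjoint union $\bigsqcup\Pi(U_i)$ with $U_i\in\B_g$. If it contains $\Pi(V)$, then
\begin{equation}
\label{eq:expand}
V=\bigsqcup_iU_i\br{U_i}{V}.
\end{equation}
So each element in the domain of $\nu_g$ has the form $\sum1_{U_i}\otimes m_i$ with disjoint $\Pi(U_i)$ and $m_i=T_{s(U_i)}m_i$. Applying $T_{U_j}^*$ to its image gives~$m_j$. Thus $\nu_g$ is injective.

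The relations determine $T_U^*$ on each $T_Vm$ with $V\in\B_g$, and force it to vanish on $M_{x'}$ for $x'\neq x$. So $T_U^*$ is unique and commutes with morphisms. Conditions (M1)--(M4) pass to the quotient by any $R$-submodule that is invariant under all $T_U$ and~$T_U^*$. In particular, the cokernel of a morphism is covariant. This gives the last claim.
\end{proof}

\subsection{Covariance rings}

Let $D$ be a ring with local units. A \emph{covariant representation} in~$D$ is a homomorphism $L\to D$ that makes $D$ a covariant module. A \emph{covariance ring} is the target of a covariant representation through which every covariant representation factors by a unique nondegenerate homomorphism. Here $f\colon B\to D$ is nondegenerate if $f(B)D=D$. For monoids, these are \cite[Definitions 4.3 and~4.5]{MRY}.

\begin{lemma}
\label{lem:rings}
Let $B$ be a ring with local units and let $\varphi\colon L\to B$ be a homomorphism with $B\varphi(L)=B$. Assume that restriction along $\varphi$ is an isomorphism from the category of smooth $B$-modules onto a full subcategory~$\mathcal M$ of the covariant modules. Then $f\mapsto f\varphi$ is a bijection from nondegenerate homomorphisms $B\to D$ to those covariant representations in~$D$ for which the module $D$ belongs to~$\mathcal M$.
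\end{lemma}

\begin{proof}
If $D\in\mathcal M$, then its $L$-module structure extends uniquely to a smooth $B$-module structure. Right multiplications are $L$-linear and hence $B$-linear. So we get a homomorphism $B\to\End_{-,D}(D)$. The left multiplication operators form a left ideal in $\End_{-,D}(D)$ that is isomorphic to~$D$. It contains the image of $\varphi(L)$ and therefore that of $B=B\varphi(L)$. This gives the inverse of $f\mapsto f\varphi$.
\end{proof}

Assume for the moment that $\DX$ is proper. Let $\OO$ be the $R$-algebra with generators $\delta_U,\delta_U^*$ for $U\in\B$, subject to the relations (M1), (M2) and
\begin{equation}
\label{eq:CK}
\delta_K=\sum_{i=1}^n\delta_{U_i}\delta_{U_i}^*\qquad\text{if }K\in\B_x^0,\ U_i\in\B_g\text{ and }r_*^{-1}(K)=\bigsqcup_{i=1}^n\Pi(U_i).
\end{equation}

\begin{proposition}[{compare \cite[Theorem~4.13]{MRY}}]
\label{pro:O}
If $\DX$ is proper, then covariant modules are the same as smooth $\OO$-modules, and $\OO$ is the covariance ring of $\A*\DX$.
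\end{proposition}

\begin{proof}
By (M2), the local units of $L$ give local units in~$\OO$, so that smoothness is~(M3). Since $r_*^{-1}(K)$ is compact and open, it has a partition as in~\eqref{eq:CK}. Thus \eqref{eq:CK} implies~(M4). In a covariant module, both sides of \eqref{eq:CK} map $T_Vm$ to $T_{KV}m$ for $V\in\B_g$, by~\eqref{eq:expand}. Both vanish on $M_{x'}$ for $x'\ne x$. So they are equal. Now apply Lemmas \ref{lem:operators} and~\ref{lem:rings}.
\end{proof}

\subsection{Tame modules}

Let $\DX$ be arbitrary again. For a nonempty word~$w$ in the letters $U$ and $U^*$, let $T_w$ be the corresponding product of operators. Define $w^*$ by reversing the word and exchanging $U$ with~$U^*$.

\begin{definition}
A covariant module is \emph{tame} if the operators $T_wT_{w^*}$ for all words~$w$ commute with each other.
\end{definition}

\begin{lemma}
\label{lem:tame}
A covariant module is tame if and only if $t_U\mapsto T_U$, $t_U^*\mapsto T_U^*$ extends to a multiplicative map $t\mapsto T_t$ on~$S$.
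\end{lemma}

\begin{proof}
If the extension exists, the module is tame because $E$ is commutative. Conversely, assume it to be tame. The identity $T_wT_{w^*}T_w=T_w$ holds for letters by~(M2). If it holds for $v$ and $w$, then it holds for $vw$ because $T_{v^*}T_v$ commutes with $T_wT_{w^*}$. This identity and the commutation relations define the free inverse semigroup (see \cite[Chapter~6]{Lawson}). So the $T_w$ form an inverse semigroup in which $T_U^*$ is the inverse of~$T_U$. The relations of~$S$ hold there by (M1) and~(M2).
\end{proof}

\begin{theorem}
\label{thm:tame}
If $\Cat$ is left reversible, or if $\DX$ is tight, then every covariant module is tame.
\end{theorem}

\begin{proof}
Let $g\colon x\leftarrow y$ and let $f\colon Q_g\to\Z$ be locally constant. Pointwise multiplication by $f\circ\Pi$ is a right module endomorphism of $A_R(\X_g)$. Through~$\nu_g$, it gives an operator $\mu_g(f)$ on~$M_x$, which we extend by zero to~$M$. It is determined on $M_x$ by the rule that $\mu_g(f)T_V=cT_V$ if $V\in\B_g$ and $f$ has the constant value~$c$ on $\Pi(V)$. These operators form a commutative ring~$\D_g$. It contains $T_UT_U^*=\mu_g(1_{\Pi(U)})$ for $U\in\B_g$. Moreover, $T_K\in\D_{1_x}$ for $K\in\B_x^0$.

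Let $h\colon y\leftarrow z$. There is a continuous map $\pi_{g,h}\colon Q_{gh}\to Q_g$, $\Pi(\xi\eta)\mapsto\Pi(\xi)$. Evaluating on elements $T_VT_Wm$ with $V\in\B_g$, $W\in\B_h$ shows that $\mu_g(f)=\mu_{gh}(f\circ\pi_{g,h})$. Hence $\D_g\subseteq\D_{gh}$. Let $\D^x$ be the union of the $\D_g$ for all $g$ with range~$x$. We claim that this union is directed and that
\begin{equation}
\label{eq:cofinal}
\D^x=\bigcup_h\D_{gh}\qquad\text{for each }g\colon x\leftarrow y.
\end{equation}
If $\Cat$ is left reversible, this follows by taking common right multiples. If $\DX$ is tight, then $\pi_{1_x,g}=r_*$ is a homeomorphism, and so all $\D_g$ are equal to~$\D_{1_x}$. In both cases, the elements of $\D=\bigcup_x\D^x$ commute.

Fix $U\in\B_g$. Since $Q_{gh}\cong\X_g\circ Q_h$, the map $\vartheta\colon\Pi(\eta)\mapsto\Pi(u\eta)$ with $u\in U$ is a homeomorphism from the clopen set $r_*^{-1}(s(U))\subseteq Q_h$ onto the clopen set $\pi_{g,h}^{-1}(\Pi(U))\subseteq Q_{gh}$. Let $f$ on $Q_{gh}$ and $f'$ on $Q_h$ be locally constant with $f\circ\vartheta=f'$ on the domain of~$\vartheta$. Either function may be prescribed, because the other one may be extended by zero. Evaluating on $T_Wm$ for $W\in\B_h$ with $f'$ constant on $\Pi(W)$ gives $\mu_{gh}(f)T_U=T_U\mu_h(f')$. Therefore,
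\[
T_U^*\mu_{gh}(f)T_U=T_{s(U)}\mu_h(f')\in\D^y,\qquad
T_U\mu_h(f')T_U^*=\mu_{gh}(f)T_UT_U^*\in\D^x.
\]
By~\eqref{eq:cofinal}, this implies $T_U^*\D T_U\subseteq\D$ and $T_U\D T_U^*\subseteq\D$. Since $\D$ contains $T_UT_U^*$ and $T_U^*T_U$, induction on the length of~$w$ shows that it contains all $T_wT_{w^*}$.
\end{proof}

\section{Tame modules and Steinberg algebras}
\label{sec:steinberg}

We characterise tame modules by a support condition and use this to compare covariance rings with Steinberg algebras. The passage to stalks follows~\cite{Sheaves}. We give the details because $\Omega$ need not be locally compact.

\subsection{Stalks and supports}

An \emph{$S$-module} is an $R$-module $M$ with a multiplicative map $S\to\End_R(M)$, $t\mapsto T_t$, such that $T_0=0$ and $M=\sum_{e\in E}T_eM$. The functions $1_{\hE[e]}$ for $e\neq0$ form a basis of $A_R(\hE)$ (see~\cite{Steinberg}). Letting them act by~$T_e$ makes $M$ a smooth $A_R(\hE)$-module. The \emph{stalk} of $M$ at $\chi\in\hE$ is its quotient by the elements $m$ with $1_Vm=0$ for some compact open $V\ni\chi$. Let $m(\chi)$ be the class of~$m$ and let $\supp m=\{\chi:m(\chi)\neq0\}$. This set is closed, and compact by smoothness. A compactness argument shows that $m=0$ if $\supp m$ is empty. Morphisms do not increase supports. We call $M$ \emph{supported in}~$Z$ if $\supp m\subseteq Z$ for all $m\in M$.

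The relation $te=(tet^*)t$ implies $T_t1_V=1_{t(V\cap\hE[t^*t])}T_t$ for compact open $V\subseteq\hE$. So $T_t$ induces an isomorphism from the stalk at $\chi\in\hE[t^*t]$ to the stalk at~$t\chi$. It depends only on the germ $[t,\chi]$ because $(T_em)(\chi)=m(\chi)$ if $\chi\in\hE[e]$. Thus germs act on stalks, and
\begin{equation}
\label{eq:stalk}
(T_tm)(t\chi)=[t,\chi]\,m(\chi),\qquad \supp(T_tm)=t\bigl(\supp m\cap\hE[t^*t]\bigr).
\end{equation}

\begin{proposition}
\label{pro:support}
Tame covariant modules are the same as $S$-modules supported in~$\Omega$.
\end{proposition}

\begin{proof}
A tame module is an $S$-module by Lemma~\ref{lem:tame}. The union~$\Sigma$ of all supports is invariant by~\eqref{eq:stalk}. Let $\chi\in\supp m\cap\hE[t_K]$ with $K\in\B_x^0$, and let $g\colon x\leftarrow y$. By~(M4), $T_Km=\sum T_{U_i}m_i$ with $U_i\in\B_g$. So $\chi\in\hE[t_{U_i}t_{U_i}^*]$ for some~$i$, and $\Sigma$ satisfies~(A3). In the same way, $T_{K\cup K'}=T_K+T_{K'}T_{K'\setminus K}$ gives~(A2). Hence $\Sigma\subseteq\Omega$.

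Conversely, let $M$ be an $S$-module supported in~$\Omega$. Let $T_U$ and $T_U^*$ be the operators of $t_U$ and~$t_U^*$. Conditions (M2) and (M3) are clear. The compact set $\supp(T_Km)\subseteq\Omega[t_K]$ is contained in a finite union~$V$ of sets $\hE[t_{U_i}t_{U_i}^*]$ with $U_i\in\B_g$. So $T_Km=1_VT_Km\in\sum T_{U_i}M$, which is~(M4). For $\xi\in\X_g$ and $\omega\in\Omega$ with $s(\xi)=r(\omega)$, the germ $[\xi,\omega]=[t_U,\omega]$ does not depend on the choice of $U\ni\xi$. By~\eqref{eq:stalk},
\[
(T_Um)(\omega')=\sum_{\xi\in\X_g,\ \xi\omega=\omega'}1_U(\xi)\,[\xi,\omega]\,m(\omega)\qquad\text{for }U\in\B_g,\ \omega'\in\Omega,
\]
with at most one nonzero summand. The right hand side is linear in~$1_U$. Since an element is determined by its values on~$\Omega$, this proves~(M1).
\end{proof}

For $t\in S$ and $W\subseteq\Omega$, let $[t,W]$ be the set of germs $[t,\omega]$ with $\omega\in W\cap\Omega[t^*t]$.

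\begin{proposition}
\label{pro:steinberg}
Let $Z\subseteq\Omega$ be invariant with $kZ$ locally compact, and let $\GK=S\ltimes kZ$. The category of smooth $A_R(\GK)$-modules is isomorphic to the category of tame covariant modules supported in~$Z$. Here
\begin{equation}
\label{eq:Tt}
T_tm=1_{[t,W]}m\qquad\text{if $W\subseteq kZ$ is compact open and }1_Wm=m.
\end{equation}
\end{proposition}

\begin{proof}
Given a smooth $A_R(\GK)$-module, \eqref{eq:Tt} does not depend on~$W$ and defines an $S$-module structure. If $1_Wm=m$ and $V\subseteq\hE$ is compact open, then $1_Vm=1_{V\cap W}m$, because this holds for $V=\hE[e]$. Since $W$ is closed in~$\hE$, it follows that $\supp m\subseteq W\subseteq Z$.

Conversely, let $M$ be an $S$-module supported in~$Z$. Let $W\subseteq kZ$ be compact open and $m\in M$. Then $W\cap\supp m$ is compact and relatively open in $\supp m$. So it equals $V\cap\supp m$ for a compact open $V\subseteq\hE$. The element $P_Wm=1_Vm$ is characterised by $(P_Wm)(\omega)=1_W(\omega)m(\omega)$. Each compact slice of $\GK$ is a finite disjoint union of slices $[t,W]$. For $f=\sum c_i1_{[t_i,W_i]}\in A_R(\GK)$, put $fm=\sum c_iT_{t_i}P_{W_i}m$. Equation~\eqref{eq:stalk} gives
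\[
(fm)(\omega)=\sum_{\gamma\in\GK,\ r(\gamma)=\omega}f(\gamma)\,\gamma\, m(s(\gamma))\qquad\text{for }\omega\in Z.
\]
Hence $fm$ depends only on $f$ and~$m$, and $(f*f')m=f(f'm)$. This module is smooth because $\supp m$ is compact in $kZ$ and so lies in some~$W$. The two constructions are inverse to each other by the formulas for $T_t$ and~$P_W$. Morphisms of $S$-modules commute with~$P_W$ because they do not increase supports. Now use Proposition~\ref{pro:support}.
\end{proof}

\subsection{Comparison to the covariance ring}

Let $\mathcal Z$ be the set of invariant subsets $Z\subseteq\Omega$ for which $Z[t_K]=Z\cap r^{-1}(K)$ is compact for all $K\in\B^0$. Such a set is closed in~$\hE$. So $kZ=Z$ is locally compact, and $S\ltimes Z$ is the restriction $\GH|_Z$. In Proposition~\ref{pro:steinberg}, $T_U$ is then multiplication by the characteristic function of the compact slice $[t_U,Z]$. Applying this to the regular module gives a homomorphism
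\[
\varphi_Z\colon L\to A_R(\GH|_Z),\qquad 1_U\mapsto1_{[t_U,Z]},
\]
and the isomorphism of categories in that proposition is restriction along~$\varphi_Z$. By Lemma~\ref{lem:rings}, $\varphi_Z$ is universal among the covariant representations $L\to D$ for which $D$ is tame and supported in~$Z$.

If $\DX$ is proper, then $\Omega\in\mathcal Z$ by Proposition~\ref{pro:model}. So $\varphi_\Omega$ induces a canonical homomorphism $\varrho\colon\OO\to A_R(\GH)$.

\begin{theorem}
\label{thm:proper}
Let $\DX$ be a proper diagram of any shape. Then $\varrho$ is surjective, and its kernel is the ideal~$J$ generated by the commutators $[\delta_v\delta_{v^*},\delta_w\delta_{w^*}]$ for all words $v,w$. If $\Cat$ is left reversible or $\DX$ is tight, then $\varrho$ is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:O}, the smooth $\OO/J$-modules are the tame covariant modules. By Lemma~\ref{lem:rings} and Proposition~\ref{pro:support}, both $L\to\OO/J$ and $\varphi_\Omega$ are universal among the covariant representations $L\to D$ for which $D$ is tame. So $\varrho$ induces an isomorphism $\OO/J\cong A_R(\GH)$. Under either extra hypothesis, the module $\OO$ is tame by Theorem~\ref{thm:tame}, and so $J=0$.
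\end{proof}

For Ore monoids, we recover \cite[Theorem~7.22]{MRY}. The next theorem removes the assumption of properness.

\begin{theorem}
\label{thm:nonproper}
Let $\DX$ be any diagram of left reversible shape. Then $\A*\DX$ has a covariance ring if and only if $\mathcal Z$ has a largest element~$Z$. In this case, the covariance ring is $A_R(\GH|_Z)$.
\end{theorem}

\begin{proof}
Let $\varphi\colon L\to D$ be a covariant representation. The module $D$ is tame, so the union $\Sigma(\varphi)$ of the supports of its elements is an invariant subset of~$\Omega$. Right multiplication by $d\in D$ is a morphism. Therefore,
\[
\supp d\cap\hE[t_K]=\supp(\varphi(1_K)d)\subseteq\supp\varphi(1_K)\subseteq\hE[t_K].
\]
So $\Sigma(\varphi)[t_K]=\supp\varphi(1_K)$ is compact, and $\Sigma(\varphi)\in\mathcal Z$. This formula also shows that $\Sigma(\varphi_Z)=Z$ and that $\Sigma(f\varphi)\subseteq\Sigma(\varphi)$ for each nondegenerate homomorphism~$f$. If $Z$ is the largest element of~$\mathcal Z$, then all covariant representations are supported in~$Z$, and $\varphi_Z$ is universal. If $\varphi$ is universal, then each $\varphi_Z$ factors through it, and $\Sigma(\varphi)$ is the largest element of~$\mathcal Z$.
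\end{proof}

\section{Bicategorical limits of arbitrary diagrams}
\label{sec:limits}

In this section, we make no assumptions on $\Cat$ or~$\DX$. Recall that a cone with summit~$B$ is a \emph{limit} if, for each object~$D$, composition with it is an equivalence from the category of arrows $B\leftarrow D$ to the category of cones with summit~$D$. A pseudofunctor \emph{preserves} this limit if the image cone is a limit.

\subsection{Limits of ample groupoids}

A cone over $\DX$ with summit~$\GK$ is an action of $\DX$ on a space~$Y$ with a commuting right $\GK$-action that makes each $Y_x$ a correspondence $\G_x\leftarrow\GK$. The canonical map $\pi_Y\colon Y\to\Omega$ is $\GK$-invariant because all $Y[e]$ are. It is continuous as a map to $k\Omega$ because $Y$ is covered by compact, Hausdorff, open subsets. If $\DX$ acts on a locally compact, Hausdorff, totally disconnected space~$Y'$, then $S\ltimes Y'$ is an ample groupoid. Its arrow space, with the left and right translation actions, is a cone with summit $S\ltimes Y'$. We call it the \emph{standard cone} of~$Y'$.

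\begin{proposition}
\label{pro:Grlimit}
The diagram $\DX$ has a limit in $\Gr$ if and only if $k\Omega$ is locally compact. Then the standard cone of $k\Omega$, with summit~$\GH_k$, is a limit.
\end{proposition}

\begin{proof}
Let $k\Omega$ be locally compact. By Proposition~\ref{pro:model} and the remarks above, a cone with summit~$\GK$ is the same as a correspondence $Y\colon\GH_k\leftarrow\GK$, and the morphisms agree. The isomorphism $\GH_k\circ Y\cong Y$ identifies this with composition with the standard cone. So the latter is a limit (compare \cite[Theorem~10.6]{Meyer}).

Conversely, let $Y$ be a limit with summit~$\GL$. The space $Y/\GL$ is locally compact and Hausdorff, and $\pi_Y$ induces a continuous map $\bar\pi\colon Y/\GL\to k\Omega$. We show that it is a homeomorphism.

First take the one-point groupoid as a summit. Then $Y\circ{-}$ is an equivalence from discrete $\GL$-spaces to discrete $\DX$-spaces. The terminal objects of these categories are $\GL^0$ and $\Omega$ with the discrete topology, and $Y\circ\GL^0=Y/\GL$ as a set. Since equivalences preserve terminal objects, $\bar\pi$ is bijective.

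Next we use Stone--\v Cech compactifications, as Ko and Meyer~\cite{KM} do for proper diagrams. Let $\Upsilon$ be the set of ultrafilters on the set~$\Omega$ that contain a compact subset. It is open in the Stone--\v Cech compactification of the discrete set~$\Omega$. So it is locally compact, Hausdorff and totally disconnected. Pushing ultrafilters forward defines an action of $S$ on~$\Upsilon$, where $\Upsilon[e]$ consists of the ultrafilters that contain~$\Omega[e]$. Each element of $\Upsilon$ has a unique limit in~$\Omega$. The limit map is equivariant because the sets $\Omega[e]$ are clopen and, with their complements, generate the topology. Hence $\Upsilon$ satisfies (A1)--(A3). Its standard cone $S\ltimes\Upsilon$ is isomorphic to $Y\circ Y''$ for some correspondence~$Y''$. So the limit map factors as a composite of continuous maps
\[
\Upsilon\subseteq S\ltimes\Upsilon\cong Y\circ Y''\to Y/\GL\xrightarrow{\bar\pi}\Omega.
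\]
Let $C\subseteq\Omega$ be compact. The ultrafilters that contain $C$ form a compact subset of~$\Upsilon$ whose image in $\Omega$ is~$C$. Since $\bar\pi$ is bijective, $\bar\pi^{-1}(C)$ is compact. So $\bar\pi^{-1}$ is continuous on each such~$C$, and hence on~$k\Omega$.
\end{proof}

\subsection{Limits of rings}

If $\A*\DX$ has a limit~$B$, then taking the summit~$\Z$ shows that the covariant modules form a category equivalent to that of smooth $B$-modules. The latter has enough projectives, namely, direct sums of modules $Be$ for idempotents~$e$. Together with Lemma~\ref{lem:operators}, this gives the following.

\begin{lemma}
\label{lem:enough}
If $\A*\DX$ has a limit in $\Rings$, then each covariant module is a quotient of a covariant module that has the lifting property for surjective morphisms.\qed
\end{lemma}

We apply this to a family of test modules. For a compact subset $C\subseteq\Omega$, let $\GH_C=s^{-1}(C)\subseteq\GH$. Let $F_C$ be the span of the functions $1_{[t,W]}$ on~$\GH_C$, where $t\in S$ and $W\subseteq C$ is compact and relatively open. Left translation makes $F_C$ an $S$-module with $T_{t'}1_{[t,W]}=1_{[t't,W]}$. A function $f\in A_R(\hE)$ acts by pointwise multiplication with $f\circ r$. So the support of $1_{[t,W]}$ is the compact subset $r([t,W])$ of~$\Omega$. By Proposition~\ref{pro:support}, $F_C$ is a tame covariant module. It contains the characteristic function $1_C$ of the units in~$C$. For compact $C'\subseteq C$, restriction is a surjective morphism $F_C\to F_{C'}$, because relatively clopen subsets of $C'$ extend to such subsets of~$C$.

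\begin{lemma}
\label{lem:vanish}
If $f\in F_C$ vanishes on $\GH_{\{\omega\}}$ for some $\omega\in C$, then it vanishes on $\GH_V$ for a neighbourhood $V$ of $\omega$ in~$C$.
\end{lemma}

\begin{proof}
Write $f=\sum c_i1_{[t_i,W_i]}$ with $W_i\subseteq\Omega[t_i^*t_i]$. Choose $V$ so that it is contained in or disjoint from each~$W_i$, and so that $[t_i,V]=[t_j,V]$ whenever $\omega\in W_i\cap W_j$ and $[t_i,\omega]=[t_j,\omega]$. On~$\GH_V$, we may then collect terms and write $f$ as a linear combination of functions $1_{[t,V]}$ with distinct germs $[t,\omega]$. The coefficients are the values of $f$ at these germs, and so they vanish.
\end{proof}

\begin{theorem}
\label{thm:limits}
Let $\DX$ be any diagram of ample groupoid correspondences.
\begin{enumerate}
\item If $\A*\DX$ has a limit in $\Rings$, then $k\Omega$ is locally compact, so that $\DX$ has a limit in~$\Gr$.
\item If $\DX$ has a limit in $\Gr$, then $\A$ preserves it if and only if all covariant modules are tame.
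\item If $\Cat$ is left reversible, then $\A*\DX$ has a limit if and only if $k\Omega$ is locally compact. In this case, the limit is $A_R(\GH_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). Let $\omega_0\in\Omega$. Lemma~\ref{lem:enough} gives a covariant module~$P$ with the lifting property and a surjection $P\to F_{\{\omega_0\}}$. Let $p\in P$ be a preimage of $1_{\{\omega_0\}}$. Define
\[
\Delta=\{\omega\in\Omega:\text{some morphism }P\to F_{\{\omega\}}\text{ maps }p\text{ to }1_{\{\omega\}}\}.
\]
We claim that $\Delta$ is open in~$k\Omega$. Let $C\subseteq\Omega$ be compact and $\omega\in\Delta\cap C$. Lift a morphism as in the definition of $\Delta$ to $\psi\colon P\to F_C$. Then $\psi(p)-1_C$ vanishes on $\GH_{\{\omega\}}$. By Lemma~\ref{lem:vanish}, it vanishes on $\GH_V$ for a neighbourhood $V$ of $\omega$ in~$C$. Composing $\psi$ with the restriction maps to $F_{\{\omega'\}}$ for $\omega'\in V$ shows that $V\subseteq\Delta$. This proves the claim.

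Let $P'$ be the quotient of $P$ by the smallest $R$-submodule that is invariant under all $T_U$ and $T_U^*$ and contains the images of all commutators $[T_vT_{v^*},T_wT_{w^*}]$. It is a tame covariant module, and each morphism from $P$ to a tame module factors through it. Let $p'\in P'$ be the image of~$p$. Since morphisms do not increase supports, $\omega_0\in\Delta\subseteq\supp p'$. So $\supp p'$ is a compact neighbourhood of $\omega_0$ in~$k\Omega$. Now Proposition~\ref{pro:Grlimit} applies.

We prove (2). By Proposition~\ref{pro:Grlimit}, we may take the standard cone of $k\Omega$ as the limit. Its image under $\A$ is $B=A_R(\GH_k)$, on which $T_U$ acts by left translation. This is the covariant module structure given by~\eqref{eq:Tt}. Composing this cone with a smooth $B,D$-bimodule~$M$ therefore gives $B\otimes_BM\cong M$ with the structure~\eqref{eq:Tt}. By Propositions \ref{pro:support} and~\ref{pro:steinberg}, this functor is an equivalence onto the full subcategory of cones whose underlying covariant module is tame. So the image cone is a limit if all covariant modules are tame. The converse follows by taking $D=\Z$.

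Statement (3) follows from (1), (2), Proposition~\ref{pro:Grlimit} and Theorem~\ref{thm:tame}.
\end{proof}

\section{Left reversibility is necessary}
\label{sec:necessity}

We construct diagrams whose covariant modules can be computed for any shape, and use them to finish the proof of the main theorem. From now on, $R$ is commutative. Two $R$-algebras with local units are called \emph{Morita equivalent} if their categories of smooth modules are $R$-linearly equivalent.

\subsection{Diagrams from projective systems}

Fix an object $x_0$ of $\Cat$ and a group~$\Gamma$. Let $I$ be the set of arrows with range~$x_0$, and let $I_y\subseteq I$ consist of those with source~$y$. Assume that we are given $\Gamma$-sets $N_g$ for $g\in I$ and equivariant maps $\sigma_{g,h}\colon N_{gh}\to N_g$ with $\sigma_{g,1}=\mathrm{id}$ and $\sigma_{g,h}\sigma_{gh,l}=\sigma_{g,hl}$. For $h\colon y\leftarrow z$, define the discrete space
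\[
\X_h=\{(\gamma,g,h,n):\gamma\in\Gamma,\ g\in I_y,\ n\in N_{gh}\}.
\]
We let $(\gamma,g,h,n)$ have the source $(gh,n)$ and the range $(g,\gamma\sigma_{g,h}(n))$, and we put
\[
(\gamma,g,h,\gamma'\sigma_{gh,l}(n))\cdot(\gamma',gh,l,n)=(\gamma\gamma',g,hl,n).
\]
This multiplication is associative, and $\G_y=\X_{1_y}$ is the groupoid $\bigsqcup_{g\in I_y}\Gamma\ltimes N_g$. The right action on $\X_h$ is free, and each orbit contains exactly one element with $\gamma=1$. Each element of $\X_{hl}$ is uniquely a product of such an element and an element of~$\X_l$. So $\X_h\circ\X_l\cong\X_{hl}$, and we get a diagram~$\DX_N$. It is proper if all $N_g$ are finite.

\begin{lemma}
\label{lem:N}
The category of covariant modules of $\DX_N$ is $R$-linearly equivalent to the category of $R[\Gamma]$-modules $M$ with decompositions $M=\bigoplus_{n\in N_g}M_{g,n}$ into $R$-submodules for all $g\in I$, such that $\gamma M_{g,n}=M_{g,\gamma n}$ and $M_{gh,n}\subseteq M_{g,\sigma_{g,h}(n)}$. The space $\Omega$ is homeomorphic to $I\times\varprojlim N_g$.
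\end{lemma}

\begin{proof}
A smooth module over $\bigoplus_yA_R(\G_y)$ is a family of $R[\Gamma]$-modules $M^g$ for $g\in I$, each with an equivariant grading by~$N_g$. The orbit representatives above identify the domain of $\nu_h$ with $\bigoplus_{g\in I_y}M^{gh}$, where $M^{gh}$ is graded by $N_g$ through~$\sigma_{g,h}$. So a covariant structure consists of equivariant isomorphisms $\nu_{g,h}\colon M^{gh}\to M^g$ that map degree~$n$ into degree $\sigma_{g,h}(n)$ and satisfy $\nu_{g,h}\nu_{gh,l}=\nu_{g,hl}$. Identify each $M^g$ with $M=M^{1}$ using $\nu_{1,g}$, where $1=1_{x_0}$. Then all $\nu_{g,h}$ become identity maps. This proves the first claim.

The same argument identifies actions of $\DX_N$ with $\Gamma$-spaces~$Y$ that have compatible continuous equivariant maps to the discrete sets~$N_g$. The underlying space of the action is $I\times Y$. The terminal object is $Y=\varprojlim N_g$.
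\end{proof}

\subsection{A ring that is not a Steinberg algebra}

Let $B_R$ be the commutative ring
\[
B_R=R[z,z^{-1},a,c]/(a^2-a-zc^2).
\]

\begin{lemma}
\label{lem:B}
There is no ample groupoid $\G$ for which $A_R(\G)$ is Morita equivalent to~$B_R$.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subseteq R$ be a maximal ideal, $\F=R/\mathfrak m$ and $B=B_\F$. Each element of $B$ is uniquely $f+ga$ with $f,g\in\F[z^{\pm1},c]$. Its norm
\[
(f+ga)(f+g(1-a))=f^2+fg-zc^2g^2
\]
is multiplicative. Let $g\neq0$ and let $m$ and $n$ be the degrees of $f$ and $g$ in~$c$. Then the norm has degree $\max(2m,2n+2)>0$ in~$c$. Indeed, $fg$ has smaller degree, and the leading terms of $f^2$ and $zc^2g^2$ cannot cancel because $z$ is not a square in~$\F(z)$. Hence $B$ is an integral domain and all its units lie in $\F[z^{\pm1},c]$. In particular, $B$ is not spanned by its units.

Assume that $\G$ exists. Restricting to the modules annihilated by $\mathfrak m$ gives a Morita equivalence between $A=A_R(\G)/\mathfrak mA_R(\G)$ and~$B$. For nonempty compact open $K\subseteq\G^0$, the module $A1_K$ is nonzero, finitely generated and projective. So it corresponds to a finitely generated projective $B$-module~$P_K$ of positive rank. Choose $K$ for which this rank~$d$ is minimal. Since the rank is additive, $K$ has no nontrivial partition into compact open subsets. So it is a single point. Let $\Lambda$ be its isotropy group. Then
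\[
\End_B(P_K)\cong(1_KA1_K)^{\mathrm{op}}\cong\F[\Lambda]
\]
as $\F$-algebras. The augmentation of $\F[\Lambda]$ restricts to a character $B\to\F$. It therefore factors through $\End_B(P_K)\otimes_B\F\cong\mathbb M_d(\F)$, which forces $d=1$. Then $B=\End_B(P_K)\cong\F[\Lambda]$ is spanned by its units, a contradiction.
\end{proof}

\begin{proposition}
\label{pro:counter}
Assume that $\Cat$ is not left reversible.
\begin{enumerate}
\item There is a proper diagram of shape~$\Cat$ whose covariance ring is Morita equivalent to~$B_R$.
\item There is a diagram $\DX$ of shape $\Cat$ with a limit in $\Gr$, such that $\A*\DX$ has no limit in $\Rings$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $g_1,g_2$ with the same range~$x_0$ and $g_1\Cat\cap g_2\Cat=\emptyset$. Given two $\Gamma$-sets $N^1,N^2$, let $N_g=N^i$ for $g\in g_i\Cat$, and let $N_g$ be a point for all other $g\in I$. Let $\sigma_{g,h}$ be the identity map if $g\in g_1\Cat\cup g_2\Cat$, and the constant map otherwise. By Lemma~\ref{lem:N}, a covariant module of $\DX_N$ amounts to an $R[\Gamma]$-module with two unrelated equivariant gradings, by $N^1$ and~$N^2$. Moreover, $\Omega\cong I\times N^1\times N^2$ is discrete.

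For (1), let $\Gamma=\Z$ act on $N^1=N^2=\Z/2$ by translation. The diagram is proper. A covariant module is now an $R$-module~$M$ with an automorphism~$\gamma$ and idempotents $p,q$, such that $\gamma p=(1-p)\gamma$ and $\gamma q=(1-q)\gamma$. Identify $pM\oplus pM$ with $M$ by $(m,m')\mapsto m+\gamma m'$. Then
\[
p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad
q=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
with operators $z,a,b,c,d$ on~$pM$, where $z$ is invertible. The equation $\gamma q=(1-q)\gamma$ says that $b=-zc$, $d=1-a$, and that $z$ commutes with $a$ and~$c$. Given this, $q^2=q$ says that $ac=ca$ and $a^2-a=zc^2$. So $M\mapsto pM$ is an equivalence onto the category of $B_R$-modules. Now use Proposition~\ref{pro:O}.

For (2), let $\Gamma$ be trivial, $N^1=\N$ and $N^2=\{0,1\}$. The diagram has a limit by Proposition~\ref{pro:Grlimit}. A covariant module is an $\N$-graded $R$-module with an idempotent endomorphism~$q$ that need not respect the grading. Let $e_n$ have degree~$n$. Let $M^{(0)}=Re_0$ with $q=0$. For $n\ge1$, let $M^{(n)}=Re_0\oplus Re_n$ with $qe_0=qe_n=e_n$. Dividing out $Re_n$ gives a surjection $M^{(n)}\to M^{(0)}$. If $\A*\DX_N$ had a limit, then Lemma~\ref{lem:enough} would give a surjection $P\to M^{(0)}$ that lifts to each~$M^{(n)}$. Let $m\in P$ be a preimage of $e_0$ of degree~$0$. The lift to $M^{(n)}$ maps $m$ to~$e_0$ and $qm$ to~$e_n$. So $qm$ has a nonzero component in each degree $n\geq1$, which is impossible.
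\end{proof}

\begin{theorem}
\label{thm:main}
Let $R$ be a nonzero commutative unital ring. The following are equivalent for a small category~$\Cat$:
\begin{enumerate}
\item $\Cat$ is left reversible;
\item for each proper diagram of shape~$\Cat$, the map $\varrho\colon\OO\to A_R(\GH)$ from the covariance ring to the Steinberg algebra of the groupoid model is an isomorphism;
\item for each proper diagram of shape~$\Cat$, the covariance ring is Morita equivalent to $A_R(\G)$ for some ample groupoid~$\G$;
\item $\A\colon\Gr\to\Rings$ preserves all limits of shape $\Cat$ that exist in~$\Gr$;
\item for each diagram $\DX$ of shape~$\Cat$, proper or not, $\DX$ has a limit in $\Gr$ if and only if $\A*\DX$ has a limit in $\Rings$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:proper} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Proposition~\ref{pro:counter}(1) and Lemma~\ref{lem:B} give (3)$\Rightarrow$(1). Theorems \ref{thm:tame} and~\ref{thm:limits}(2) give (1)$\Rightarrow$(4). Theorem~\ref{thm:limits}(1) gives (4)$\Rightarrow$(5). Proposition~\ref{pro:counter}(2) gives (5)$\Rightarrow$(1).
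\end{proof}

\section{Examples: Monoids, graphs and linear systems}
\label{sec:examples}

The following examples illustrate the hypotheses that we have removed and the conditions that replace them.

\subsection{A left reversible monoid that is not Ore}

Let $P$ be the monoid of surjections $\N\to\N$. For $p,q\in P$, the set $\{(m,n):p(m)=q(n)\}$ is countably infinite. Enumerating it and projecting to the two coordinates gives $p',q'\in P$ with $pp'=qq'$. So (O1) holds. Since $P$ is right cancellative, (O2) would make it left cancellative, which it is not.

\subsection{Graphs that are not row-finite}

A directed graph gives a diagram of shape~$\N$, in which $\X_n$ is the set of paths of length~$n$. An action is a space~$Y$ over the vertex set with a homeomorphism $\X_1\times_{s,r}Y\cong Y$ over the vertex set. Iterating its inverse assigns an infinite path to each point. Hence $\Omega$ is the space of infinite paths with the product topology, which is metrisable. By Theorem~\ref{thm:limits}, the diagram of bimodules of a graph has a limit if and only if its infinite path space is locally compact.

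For one vertex with countably infinitely many loops, $\Omega=\N^\N$, and there is no limit. No nonempty invariant subset is compact, so the covariance ring is~$0$ by Theorem~\ref{thm:nonproper}. Next take vertices $v$ and $w_n$ for $n\in\N$, with one edge $v\leftarrow w_n$ and one loop at each~$w_n$. Then $\Omega$ is discrete, and $A_R(\GH)$ is a limit although the diagram is not proper. There are infinitely many orbits, and $\mathcal Z$ consists of their finite unions. So there is no covariance ring.

\subsection{The compactly generated topology is needed}

Let $\Cat$ be the set of countable ordinals, with one arrow $\alpha\leftarrow\beta$ for $\alpha\le\beta$. It is left reversible. Take $x_0=0$, the trivial group, and $N_\alpha=[0,\alpha]$ with the maps $n\mapsto\min(n,\alpha)$. The projective limit is $[0,\omega_1]$, where the countable ordinals are isolated and the neighbourhoods of $\omega_1$ have countable complements. Its compact subsets are finite. By Lemma~\ref{lem:N}, $\Omega$ is not locally compact, whereas $k\Omega$ is discrete. So $\A*\DX_N$ has the limit $A_R(\GH_k)$, although $\GH$ is not ample.

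\subsection{Linear systems}

Theorem~\ref{thm:proper} says when $\varrho$ is an isomorphism for an individual proper diagram. We show that no criterion for this can be effective. Consider a finite system of equations $\sum_{v\in c}x_v=b_c$ over~$\Z/2$. Its \emph{solution group}~$\Lambda$ is generated by elements $z_v$ and a central element~$j$, subject to $z_v^2=j^2=1$, $z_vz_{v'}=z_{v'}z_v$ for $v,v'\in c$, and $\prod_{v\in c}z_v=j^{b_c}$. Slofstra proved that no algorithm decides from the system whether $j=1$ in~$\Lambda$, see \cite[Corollary~3.3]{Slofstra} and its proof.

\begin{proposition}
Let $2$ be invertible in~$R$. No algorithm decides whether $\varrho$ is an isomorphism for a given diagram of finite sets over a finite partially ordered set.
\end{proposition}

\begin{proof}
Let $\Cat$ have an object~$x_0$ and one object for each variable~$v$ and each equation~$c$, with arrows $x_0\leftarrow v$, $x_0\leftarrow c$, and $v\leftarrow c$ for $v\in c$. Let $\Gamma$ be trivial, $N_{x_0}$ a point, $N_v=\Z/2$, and $N_c$ the set of solutions of the equation~$c$ in its own variables. The maps are the projections. A grading by $N_v$ is the same as an operator~$z_v$ with $z_v^2=1$. A compatible grading by $N_c$ is the joint eigenspace decomposition of the $z_v$ for $v\in c$. It exists if and only if they commute and have product $(-1)^{b_c}$. By Lemma~\ref{lem:N}, $\OO$ is Morita equivalent to $R[\Lambda]/(j+1)$. This ring is zero if and only if $j=1$.

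Gaussian elimination decides whether the system has a solution. If it has one, then $j\neq1$. If it has none, then $\Omega=\emptyset$ by Lemma~\ref{lem:N}, and so $\varrho$ is an isomorphism if and only if $j=1$. Thus an algorithm as in the statement would decide whether $j=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Albandik} S. Albandik, \emph{A colimit construction for groupoids}, Ph.D. thesis, Universit\"at G\"ottingen, 2015.
\bibitem{AM} S. Albandik and R. Meyer, \emph{Product systems over Ore monoids}, Doc. Math. \textbf{20} (2015).
\bibitem{AMcolim} S. Albandik and R. Meyer, \emph{Colimits in the correspondence bicategory}, M\"unster J. Math. \textbf{9} (2016).
\bibitem{AKM} C. Antunes, J. Ko and R. Meyer, \emph{The bicategory of groupoid correspondences}, New York J. Math. \textbf{28} (2022).
\bibitem{ABD} P. Ara, A. Buss and A. Dalla Costa, \emph{Inverse semigroups of separated graphs and associated algebras}, arXiv:2403.05295.
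\bibitem{AE} P. Ara and R. Exel, \emph{Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions}, Adv. Math. \textbf{252} (2014).
\bibitem{AEK} P. Ara, R. Exel and T. Katsura, \emph{Dynamical systems of type $(m,n)$ and their $\mathrm C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{33} (2013).
\bibitem{Exel} R. Exel, \emph{Inverse semigroups and combinatorial $\mathrm C^*$-algebras}, Bull. Braz. Math. Soc. \textbf{39} (2008).
\bibitem{KM} J. Ko and R. Meyer, \emph{Existence of groupoid models for diagrams of groupoid correspondences}, arXiv:2203.13622.
\bibitem{Lawson} M. V. Lawson, \emph{Inverse semigroups: the theory of partial symmetries}, World Scientific, 1998.
\bibitem{Meyer} R. Meyer, \emph{Groupoid models for diagrams of groupoid correspondences}, arXiv:2203.12068.
\bibitem{MRY} R. Meyer, F. Rodatz and T. Yusof, \emph{A bicategorical perspective on Steinberg algebras}, arXiv:2606.21952.
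\bibitem{Miller} A. Miller, \emph{Ample groupoid homology and \'etale correspondences}, arXiv:2304.13473.
\bibitem{Paterson} A. L. T. Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Birkh\"auser, 1999.
\bibitem{Slofstra} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. \textbf{33} (2020).
\bibitem{Steinberg} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010).
\bibitem{Sheaves} B. Steinberg, \emph{Modules over \'etale groupoid algebras as sheaves}, J. Aust. Math. Soc. \textbf{97} (2014).
\bibitem{LC} \emph{Locally compact groupoid models for diagrams of groupoid correspondences}, preprint, arXiv:2612.32193.
\end{thebibliography}

\end{document}
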